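\documentclass[]{elsarticle}
\makeatletter
\def\ps@pprintTitle{%
  \let\@oddhead\@empty
  \let\@evenhead\@empty
  \def\@oddfoot{\reset@font\hfil\thepage\hfil}
  \let\@evenfoot\@oddfoot}
\makeatother
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newproof{proof}{Proof}

\begin{document}

\title{Internal Partitions of 7-Regular and 10-Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partition of the vertices of a graph into two non-empty parts is {\em internal} if no vertex has more neighbors in the opposite part than in its own. It is conjectured that for each $d$ only finitely many $d$-regular graphs lack such a partition. This is known for $d\le 6$ and for $d=8$. We prove it for $d=7$ and $d=10$. Regularity is not essential: every large graph of bounded maximum degree and minimum degree at least $7$ (resp.\ $10$) splits into two induced subgraphs of minimum degree at least $4$ (resp.\ $5$). The cases $d=5,6,8$ follow from the same argument, in the same stronger form.
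\end{abstract}

\maketitle

\section{Introduction}

An {\em internal partition} of a finite graph $G=(V,E)$ divides $V$ into two non-empty parts so that each vertex shares its part with at least half of its neighbors. Complete graphs have no such partition, and neither does $K_{d,d}$ for odd $d$. A conjecture that appears in DeVos~\cite{DeVos} and in Ban and Linial~\cite{BL} asserts that these are small accidents: for each $d$, all but finitely many $d$-regular graphs should have an internal partition. We prove the conjecture for $d=7$, the smallest open case, and for $d=10$, the smallest open even case.

Internal partitions also go by the names {\em friendly} and {\em satisfactory} partitions. The latter is due to Gerber and Kobler~\cite{Gerber}, and the algorithmic side of the subject is surveyed by Bazgan, Tuza and Vanderpooten~\cite{Bazgan}.

Stiebitz~\cite{Stiebitz} proved that a graph of minimum degree at least $2m+1$ can be partitioned into two subgraphs of minimum degree at least $m$. The conjecture asks for the same conclusion when all degrees are $2m$, or all are $2m-1$. Such savings are available when short cycles are forbidden. Kaneko~\cite{Kaneko} showed that $2m$ suffices in triangle-free graphs. For $m\ge2$, Diwan~\cite{Diwan} showed that $2m-1$ suffices when the girth is at least five, and Ma and Yang~\cite{MaYang} extended this to $C_4$-free graphs. Almost all $d$-regular graphs have an internal partition when $d$ is even, by Linial and Louis~\cite{Louis}, and when $d=5$, by Cs\'oka, Fekete, Nagy and Szemer\'edi~\cite{CFNS}.

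The conjecture itself was proved for $d=3,4$ by Shafique and Dutton~\cite{Shafique}, and for $d=6$ by Ban and Linial~\cite{BL}. B\"arnkopf, Nagy and Paulovics~\cite{BNP} obtained partial results for $d=5$. Recently Lin and Zeng~\cite{LinZeng} settled $d=5$ and $d=8$, for graphs with at least $10^7$ vertices.

In this paper we show that for $d\in\{5,7,10\}$ and every $\Delta$, all but finitely many graphs with degrees between $d$ and $\Delta$ can be partitioned into two subgraphs of minimum degree at least $\lceil d/2\rceil$ (Theorems~\ref{ten} and~\ref{seven}). Thus in large graphs of bounded degree, Stiebitz's $2m+1$ can be lowered to $2m-1$ for $m=3,4$ and to $2m$ for $m=5$, with no assumption on cycles. This gives the conjecture for $d=7,10$, and it contains the cases $d=5,6,8$. Unlike~\cite{BL,LinZeng}, we obtain no explicit bound on the order of the exceptions.

The proofs in~\cite{BL,LinZeng} study a minimum bisection. We study instead a mountain pass of the cut function: in a graph with no internal partition, one cannot travel from $\emptyset$ to $V$, one vertex at a time, without meeting a cut of a certain size. We then try to get around the pass, by routes that combine greedy moves with a random reordering of some of the vertices. Each route must fail, and each failure yields an inequality. One such inequality is contradictory for $d=10$. For $d=7$ it takes two.

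\section{Terminology}

Graphs are finite and simple, and $n=|V|$. We write $G(S)$ for the subgraph induced by $S\subseteq V$ and $e(S)$ for its number of edges. For disjoint $S,T$, the number of edges between them is $e(S,T)$, and $c(S)=e(S,V\setminus S)$ is the size of the {\em cut} of $S$. The {\em cyclomatic number} $\mu(F)$ of a graph $F$ is its number of edges, minus its number of vertices, plus its number of components. We put $x^+=\max\{x,0\}$.

A {\em $(d,\Delta)$-graph} is a graph whose degrees all lie between $d$ and $\Delta$. Throughout, $\Delta\ge d\ge5$ are fixed, and the constants in $O(\cdot)$ may depend on them. Let
\[
m=\lceil d/2\rceil,\qquad \rho=d-2(m-1)\in\{1,2\},\qquad K=\frac{m-2}{\rho}.
\]
For $d=5,10,7$ we have $K=1,\frac32,2$, respectively. We assume $d\neq6$, so that $K\ge1$. Nothing is lost, since a $(6,\Delta)$-graph is a $(5,\Delta)$-graph and $m$ is the same for both.

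As in~\cite{BL}, a non-empty set $S$ is {\em $m$-cohesive} if $G(S)$ has minimum degree at least $m$, and a set with no $m$-cohesive subset is an {\em $m$-crumble}. We usually drop the $m$. A $(d,\Delta)$-graph is {\em exceptional} if it has no partition into two cohesive sets. For $\Delta=d$ this says that it has no internal partition.

A crumble $X$ has an {\em elimination order}, in which each vertex has at most $m-1$ neighbors among the later vertices of $X$. If the vertices are deleted from $X$ in this order, then deleting $v$ lowers the cut by at least
\begin{equation}\label{drop}
d_G(v)-2(m-1)=\rho+(d_G(v)-d)\ge1,
\end{equation}
and by at most $\Delta$. In particular $c(X)\ge|X|$.

A {\em route} is a finite sequence of subsets of $V$ in which consecutive sets differ in at most one vertex.

\section{The Mountain Pass}

In this section $G$ is an exceptional $(d,\Delta)$-graph and $n$ is large. The first part of the following lemma is standard (see~\cite{Stiebitz,BNP}).

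\begin{lemma}\label{crumble}
For every $X\subseteq V$, either $X$ or $V\setminus X$ is a crumble. Every set of fewer than $n/(\Delta+1)$ vertices is a crumble.
\end{lemma}

\begin{proof}
Suppose that $A_0,B_0$ are disjoint and cohesive, and let $A\supseteq A_0$ be a maximal cohesive set disjoint from $B_0$. A vertex outside $A\cup B_0$ has at most $m-1$ neighbors in $A$, and so at least $d-m+1\ge m$ outside it. Hence $V\setminus A$ is cohesive too, a contradiction. If $X$ is not a crumble, it follows that $\Delta|X|\ge c(V\setminus X)\ge n-|X|$.
\qed
\end{proof}

We next choose an extremal pair of crumbles, in the spirit of Stiebitz~\cite{Stiebitz}.

\begin{lemma}\label{pass}
There are disjoint crumbles $A,B$ with $|A\cup B|\ge n-1$ and a number $\beta\ge(n-1)/2$ such that:
\begin{enumerate}
\item $c(A)$ and $c(B)$ lie between $\beta-\Delta$ and $\beta$, and:
\item Every route from a subset of $A$ to a superset of $A$ includes a set $X$ with $c(X)\ge\beta-\Delta$. The same holds for $B$.
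\end{enumerate}
\end{lemma}

\begin{proof}
Consider all pairs $(A,B)$ of disjoint crumbles with $|A\cup B|\ge n-1$, and call $\max\{c(A),c(B)\}$ the value of the pair.

Let $X_0,\dots,X_j$ be a route in which $X_0$ and $V\setminus X_j$ are crumbles. If $X_j$ is a crumble, then $(X_j,V\setminus X_j)$ is such a pair. Otherwise, for some $i$ the set $X_i$ is a crumble and $X_{i+1}$ is not. Then $X_{i+1}\supset X_i$, and $(X_i,V\setminus X_{i+1})$ is such a pair by Lemma~\ref{crumble}. In both cases we have a pair of value at most $\max_i c(X_i)$.

Routes from $\emptyset$ to $V$ show that pairs exist. Let $(A,B)$ have the least value $\beta$. Then $\beta\ge\max\{|A|,|B|\}\ge(n-1)/2$, and $|c(A)-c(B)|\le\Delta$ gives (1). Given a route as in (2), add to its last set the vertex outside $A\cup B$, if there is one. This changes the cut by at most $\Delta$, and the extended route includes a cut of size at least $\beta$ by the previous paragraph.
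\qed
\end{proof}

We fix $A,B,\beta$ as in Lemma~\ref{pass}. All that we say about $A$ applies equally to $B$.

A set $T\subseteq A$ is {\em admissible} if it has an {\em admissible order}, one in which each vertex has at most $m-1$ neighbors in $A$ that do not precede it. Since $A\setminus T$ is a crumble, these are just the initial segments of the elimination orders of $A$. If $H\subseteq T$ are both admissible, then $T$ has an admissible order that begins with $H$: list $H$ in its order, and then $T\setminus H$ in the order of $T$. The {\em release} and the {\em boundary} of $T$ are
\[
R(T)=c(A)-c(A\setminus T),\qquad \partial(T)=e(T,A\setminus T).
\]
By \eqref{drop}, each vertex of an admissible order adds between $\rho$ and $\Delta$ to the release. Also $R(A)=c(A)\ge n/2-O(1)$.

Note that $R(T)=e(T,V\setminus A)-\partial(T)$, so that
\[
c(T)=R(T)+2\partial(T)=2e(T,V\setminus A)-R(T).
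\]
Let $T\subseteq A$ and $S\subseteq B$ be admissible, and let $U$ be disjoint from $A\setminus T$. As $c(X\cup Y)=c(X)+c(Y)-2e(X,Y)$ for disjoint $X,Y$, and at most one vertex lies outside $A\cup B$, we get
\begin{align}
c(T\cup S)&=R(T)+2\partial(T)-R(S)+2e(S,A\setminus T)+O(1),\label{union}\\
c((A\setminus T)\cup U)&\le\beta-R(T)+c(U)-2e(U,A\setminus T),\label{hole}\\
c(A\cup S)&\le\beta-R(S)+\Delta.\label{end}
\end{align}

The proof of the next lemma uses a set that avoids the neighbors of the first vertices of an elimination order. Lin and Zeng~\cite{LinZeng} apply the same device to minimum bisections.

\begin{lemma}\label{components}
Let $T$ be admissible. Then:
\begin{enumerate}
\item $G(T)$ has $O(1)$ components, and $\partial(T)\le KR(T)+O(1)$.
\item $T$ has an admissible order in which every initial segment differs in $O(\sqrt{|T|})$ vertices from an initial segment $H$ such that $G(T\setminus H)$ has at most $\sqrt{|T|}$ components.
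\end{enumerate}
\end{lemma}

\begin{proof}
Say $T\subseteq A$, and call $v\in A$ {\em loose} if it has at most $m-1$ neighbors in $A$. The first vertex of each component of $G(T)$ is loose, so we bound the number of loose vertices. Fix an elimination order of $B$ and let $M=2\Delta(2\Delta+1)$. Suppose that $Q$ is a set of $2\Delta+1$ loose vertices with no neighbor among the first $M$ vertices of $B$. Then $Q$ is admissible, so $R(Q)\ge2\Delta+1$. Every initial segment $S$ of $B$ satisfies $2e(Q,S)\le R(S)$, because either $e(Q,S)=0$ or $|S|>M$. By \eqref{end},
\[
c((A\setminus Q)\cup S)=c(A\cup S)-R(Q)+2e(Q,S)<\beta-\Delta .
\]
These sets form a route from $A\setminus Q$ to a set that misses only $O(1)$ vertices. It can be continued to $V$ through cuts of size $O(1)$, contrary to Lemma~\ref{pass}. So there are at most $\Delta M+2\Delta$ loose vertices.

It follows that $e(T)\ge|T|-O(1)$. Since $e(T)+\partial(T)\le(m-1)|T|$ and $|T|\le R(T)/\rho$, this proves (1).

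For (2), take an admissible order of $T$ and list $T$ anew, alternating two steps. First list, in the old order, all components with fewer than $\sqrt{|T|}$ vertices of the graph induced by the unlisted vertices. Then list the earliest unlisted vertex. Each vertex still comes after all neighbors that used to precede it, so the new order is admissible. After a step of the first kind at most $\sqrt{|T|}$ components remain. Such a step lists $O(\sqrt{|T|})$ vertices, since $G(T)$ has $O(1)$ components and deleting a vertex creates at most $\Delta$ new ones.
\qed
\end{proof}

\section{Gaussian Orders}

We need to order the vertices of a sparse graph so that all initial segments have small cuts. We sort them by the values of a Gaussian process. The technique is not new. It combines the random rounding of Goemans and Williamson~\cite{GW} with the Gaussian waves of Cs\'oka, Gerencs\'er, Harangi and Vir\'ag~\cite{CGHV}, which Lyons~\cite{Lyons} applied to bisections. Gaspers~\cite{Gaspers} has recently used Gaussian sweeps to bound pathwidth and cutwidth in graphs of bounded degree. The use of non-backtracking random walks to handle irregular graphs goes back to Alon, Hoory and Linial~\cite{AHL}. We require a weighted bound at every threshold, in terms of the cyclomatic number, so we give a full proof.

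Let $\Phi$ be the standard normal distribution function, and put
\[
C=\frac{\arcsin(1-2/d)}{\pi(1-2/d)},\qquad I(p)=e^{-\tau^2/2}\ \text{ where }\ \Phi(\tau)=p,
\]
with $I(0)=I(1)=0$. As $\arcsin(z)/z$ increases from $1$ to $\pi/2$ on $(0,1)$, we have $1/\pi<C<1/2$. For a graph $F$ let
\[
\mu^*(F)=\mu(F)+\sum_{v\in V(F)}(d_F(v)-d)^+ .
\]

\begin{lemma}\label{vectors}
Let $F$ have $N$ vertices and maximum degree at most $\Delta$, and let $\ell$ be a positive integer. There are unit vectors $u_v\in\mathbb{R}^{V(F)}$, $v\in V(F)$, such that $u_v$ is supported within distance $(\Delta+1)\ell$ of $v$, and
\[
\sum_{vw\in E(F)}\angle(u_v,u_w)\le\pi C\mu^*(F)+O(N/\sqrt{\ell}).
\]
\end{lemma}

\begin{proof}
Let $F_0$ be the $2$-core of $F$, possibly empty. For $v\in V(F_0)$ let $j_v\ge2$ be its degree in $F_0$, and let $\theta_v=\arcsin(1/\sqrt{j_v})\le\pi/4$. For an edge $vw$ of $F_0$, consider the non-backtracking random walk in $F_0$ whose first step is from $v$ to $w$. Let $q_{vw}$ be the distribution of its position after a number of steps chosen uniformly from $\{1,\dots,\ell\}$. Let $q_v$ be the average of $q_{vw}$ over the neighbors $w$ of $v$ in $F_0$, and let $u_v=\sqrt{q_v}$, coordinatewise.

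Fix an edge $vw$ of $F_0$. The average of $q_{vw'}$ over $w'\ne w$ is what $q_{wv}$ becomes when the number of steps is chosen from $\{2,\dots,\ell+1\}$. So $q_v$ and $q_w$ are within $\ell_1$-distance $2/\ell$ of
\[
q'_v=\sin^2\theta_v\,q_{vw}+\cos^2\theta_v\,q_{wv}\quad\text{and}\quad
q'_w=\cos^2\theta_w\,q_{vw}+\sin^2\theta_w\,q_{wv},
\]
respectively. Applying the Cauchy--Schwarz inequality in each coordinate,
\[
\big\langle\sqrt{q'_v},\sqrt{q'_w}\big\rangle\ge\sin\theta_v\cos\theta_w+\cos\theta_v\sin\theta_w=\sin(\theta_v+\theta_w).
\]
Since $\|\sqrt q-\sqrt{q'}\|_2^2\le\|q-q'\|_1$, we obtain $\angle(u_v,u_w)\le\pi/2-\theta_v-\theta_w+O(1/\sqrt\ell)$. Up to $O(N/\sqrt\ell)$, the edges of $F_0$ therefore contribute at most
\[
\sum_{v\in V(F_0)}j_v\Big(\frac\pi4-\theta_v\Big)=\sum_{v\in V(F_0)}\omega(j_v),
\qquad\text{where }\ \omega(j)=\frac j2\arcsin\Big(1-\frac2j\Big).
\]
For $2\le j\le d$ we have $\omega(j)\le\pi C(j-2)/2$, because $\arcsin(z)/z$ is increasing. For $j\ge d$,
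\[
\omega'(j)=\frac12\arcsin\Big(1-\frac2j\Big)+\frac1{2\sqrt{j-1}}<\frac32<\frac32\pi C .
\]
So $\omega(j)\le\pi C\big((j-2)/2+(j-d)^+\big)$ for all $j\ge2$. As $\sum(j_v-2)/2=|E(F_0)|-|V(F_0)|\le\mu(F)$, we get $\sum\omega(j_v)\le\pi C\mu^*(F)$.

Deleting the edges of $F_0$ from $F$ leaves a forest, in which each tree has at most one vertex of $F_0$. Root the trees. As long as some tree has more than $\Delta\ell$ vertices, cut off a minimal rooted subtree with at least $\ell$ vertices, which has at most $\Delta\ell$ vertices. After at most $N/\ell$ edges are cut, all pieces have at most $\Delta\ell$ vertices. Give all vertices of a piece the same vector: that of its vertex in $F_0$ if it has one, and otherwise the coordinate vector of one of its vertices. The edges of the forest then contribute at most $\pi N/\ell$.
\qed
\end{proof}

\begin{lemma}\label{order}
Let $F$ have vertex set $D$, with $|D|=N$, and maximum degree at most $\Delta$. Let $f:D\to[-\Delta,\Delta]$, and write $f(P)=\sum_{v\in P}f(v)$. Suppose that $\mu^*(F)\le\lambda+\eta$, where $\lambda,\eta\ge0$. Then $D$ has an order in which, for every initial segment $P$, there is a $p\in[0,1]$ with
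\[
f(P)+e_F(P,D\setminus P)\le pf(D)+C\lambda I(p)+2(1-p)\eta+o(N).
\]
The error term depends only on $N$, $d$ and $\Delta$.
\end{lemma}

\begin{proof}
Deleting an edge that lies on a cycle, or at a vertex of degree above $d$, lowers $\mu^*$ by at least $1$. So by deleting at most $\eta+1$ edges we obtain a spanning subgraph $F'$ with $\mu^*(F')\le\lambda$. Fix $\ell$, and let $u_v$ be the vectors of Lemma~\ref{vectors} for $F'$. Let $g$ be a standard Gaussian vector and order $D$ by increasing $Z_v=\langle u_v,g\rangle$, breaking ties arbitrarily. For $p=\Phi(\tau)$, the set $P_p=\{v:Z_v\le\tau\}$ is an initial segment, and it contains each vertex with probability $p$. We put $P_0=\emptyset$ and $P_1=D$.

The derivative of the bivariate normal distribution function with respect to the correlation is the bivariate density. Hence if $\angle(u_v,u_w)=\theta$, then $P_p$ separates $v$ from $w$ with probability
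\[
\frac1\pi\int_0^\theta\exp\Big(-\frac{\tau^2}{1+\cos\varphi}\Big)\,d\varphi\le\frac\theta\pi I(p).
\]
The ends of a deleted edge are separated with probability at most $2(1-p)$. So the expectation of $Y_p=f(P_p)+e_F(P_p,D\setminus P_p)$ is at most
\[
pf(D)+C\lambda I(p)+2(1-p)(\eta+1)+O(N/\sqrt\ell).
\]

Both $Y_p$ and $|P_p|$ are sums of $O(N)$ bounded terms. By the bound on the supports, each term is independent of all but $O_\ell(1)$ of the others, so the variances are $O_\ell(N)$. By Chebyshev's inequality, for large $N$ there is a $g$ for which $Y_p$ and $|P_p|$ are within $N/\ell$ of their expectations for all $p\in\{0,1/\ell,\dots,1\}$. Every initial segment then differs from one of these $P_p$ in $O(N/\ell)$ vertices. This gives the inequality with error $O(N/\sqrt\ell)$, for every $\ell$ and all large $N$.
\qed
\end{proof}

\section{Internal Partitions of 10-Regular Graphs}

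We argue by contradiction, and assume from now on that there are infinitely many exceptional $(d,\Delta)$-graphs. In each large one we fix $A,B,\beta$ as in Lemma~\ref{pass}. We work along sequences of such graphs, together with a {\em scale} $L$ such that $L\to\infty$ and $L/n\to0$. Asymptotic notation refers to the sequence, whose index we suppress.

Call a pair $(a,b)$ of positive numbers {\em good} if
\[
Ca\,I(p)<p+(1-p)b\qquad\text{for all }p\in[0,1].
\]
The following lemma records the failure of our main route.

\begin{lemma}\label{main}
Let $H\subseteq T\subseteq A$ and $S\subseteq B$ be admissible, with releases $r,t,s$ respectively, where $t=O(L)$ and $s=\Theta(L)$. Suppose that $G(T\setminus H)$ has $o(L)$ components and that $c(H\cup S)<t-\Delta$. Put $x=K(t-r)-\partial(T)$, and let $(a,b)$ be good. Then, far enough along the sequence,
\[
t-c(H\cup S)+2e(S,A\setminus T)\le bs+2(x-as)^+ .
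\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails along a subsequence. Let $U=H\cup S$, $D=T\setminus H$ and $X=(A\setminus T)\cup U$. We find a route from $A\setminus T$ through $X$ to $X\cup D=A\cup S$ whose cuts are all below $\beta-\Delta$, contrary to Lemma~\ref{pass}.

As $|U|=o(n)$, the set $U$ is a crumble by Lemma~\ref{crumble}. Add its vertices to $A\setminus T$ in the reverse of an elimination order. The part $U'$ added at any time has $c(U')\le c(U)<t-\Delta$, so by \eqref{hole} the cuts stay below $\beta-\Delta$. This brings us to $X$.

Let $\eta=e(H,A\setminus T)+(x-as)^+$. By \eqref{hole} and our supposition, and by \eqref{end},
\begin{equation}\label{ends}
c(X)\le\beta-bs-2\eta,\qquad c(X\cup D)\le\beta-s+\Delta .
\end{equation}
Let $\sigma=\sum_{v\in D}(d_G(v)-d)$. An admissible order of $T$ that begins with $H$ shows, with \eqref{drop}, that
\[
e(D)+e(D,A\setminus T)\le(m-1)|D|,\qquad \rho|D|+\sigma\le t-r .
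\]
Since $K\ge1$ and $e(D,A\setminus T)=\partial(T)-e(H,A\setminus T)$, it follows that
\begin{align*}
\mu^*(G(D))&\le e(D)-|D|+\sigma+o(L)\\
&\le K\rho|D|+\sigma-e(D,A\setminus T)+o(L)\\
&\le x+e(H,A\setminus T)+o(L)\ \le\ as+\eta+o(L).
\end{align*}
For $v\in D$ let $f(v)$ be the number of its neighbors outside $X\cup D$, minus the number of its neighbors in $X$. Then $c(X\cup P)=c(X)+f(P)+e(P,D\setminus P)$ for every $P\subseteq D$. Add $D$ to $X$ in the order given by Lemma~\ref{order} with $\lambda=as+o(L)$. By \eqref{ends}, for every initial segment $P$ there is a $p$ with
\begin{align*}
c(X\cup P)&\le(1-p)c(X)+p\,c(X\cup D)+Cas\,I(p)+2(1-p)\eta+o(L)\\
&\le\beta-s\big[p+(1-p)b-Ca\,I(p)\big]+o(L).
\end{align*}
The bracket is positive and continuous on $[0,1]$, and $s=\Theta(L)$. So these cuts too are eventually below $\beta-\Delta$.
\qed
\end{proof}

We apply Lemma~\ref{main} to sets that are extremal in one of two senses. Call a sequence of admissible sets $T$, each on either side of an exceptional graph, {\em intermediate} if $R(T)\to\infty$ and $R(T)/n\to0$. Define:
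\begin{itemize}
\item $k$ is the largest possible limit of $\partial(T)/R(T)$, where $T$ is intermediate.
\item For $h\in[0,1]$, $\Gamma(h)$ is the largest possible limit of $c(T\cup S)/R(T)$, where $T$ is intermediate, $S$ is admissible on the other side, and $R(S)/R(T)\to h$.
\end{itemize}
Such sequences exist and the ratios are bounded. The largest limits are attained, by diagonalization. By Lemma~\ref{components}, $0\le k\le K$. Since $c(T)=R(T)+2\partial(T)$, we have $\Gamma(0)=1+2k$. Extending or truncating $S$ shows that $|\Gamma(h)-\Gamma(h')|\le\Delta|h-h'|$, so $\Gamma$ is continuous.

For admissible sets $T,S$ on opposite sides, with releases $O(L)$, the definitions give
\begin{align}
\partial(T)&\le kR(T)+o(L),\label{kbound}\\
c(T\cup S)&\le\Gamma(h)R(T)+o(L)\qquad\text{if }R(S)=hR(T)+o(L).\label{Gbound}
\end{align}
Indeed, along a subsequence on which one of these failed by $\Omega(L)$ we would have $R(T)=\Theta(L)$, so that $T$ would be intermediate.

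\begin{proposition}\label{first}
Suppose that $K\le2$, and let $y=\max\{K-k,\frac12\}$. For every $h\in[0,1]$ and every good pair $(a,b)$,
\[
a\le y\,(\Gamma(h)-1+b).
\]
\end{proposition}

\begin{proof}
Let $T$ be an intermediate sequence that attains $k$, say with $T\subseteq A$, and let $L=t=R(T)$. Order $T$ as in Lemma~\ref{components}(2), and fix an elimination order of $B$. Let $T_r$ and $B_s$ be the shortest initial segments whose releases are at least $r$ and $s$, respectively.

For real $0\le s\le s_1=yt/(a+Kh)$, define $r=r(s)$ by
\begin{equation}\label{line}
Kr+as=yt .
\end{equation}
Then $hs\le r\le t$, and $r=hs$ at $s=s_1$. Consider the sets
\[
X_s=(A\setminus T_r)\cup T_{hs}\cup B_s .
\]
As $s$ grows they change by $O(1)$ vertices at a time, from $X_0\subseteq A$ to $X_{s_1}\supseteq A$. By Lemma~\ref{pass} we can fix an $s$ with $c(X_s)\ge\beta-O(1)$. By \eqref{hole} and \eqref{Gbound},
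\begin{equation}\label{ridge}
r+2e(B_s,A\setminus T_r)\le c(B_s\cup T_{hs})+O(1)\le\Gamma(h)s+o(L).
\end{equation}
Together with \eqref{line}, this shows that $s=\Theta(L)$. Substituting \eqref{ridge} and \eqref{kbound} in \eqref{union},
\begin{equation}\label{cheap}
c(T_r\cup B_s)\le(\Gamma(h)-1)s+2kr+o(L).
\end{equation}

Our order has an initial segment $H$, differing from $T_r$ in $o(L)$ vertices, such that $G(T\setminus H)$ has $o(L)$ components. By the choice of $T$ and by \eqref{line},
\[
K(t-R(H))-\partial(T)=(K-k)t-Kr+o(L)\le as+o(L).
\]
Therefore $t\le c(H\cup B_s)+bs+o(L)$. This follows from Lemma~\ref{main} if $c(H\cup B_s)<t-\Delta$, and is trivial otherwise. Multiplying by $y$ and using \eqref{line} and \eqref{cheap},
\[
Kr+as\le y(\Gamma(h)-1+b)s+2kyr+o(L).
\]
Finally $2ky\le K$, since both $k\le K$ and $2k(K-k)\le K^2/2\le K$. So we may drop the terms in $r$ and divide by $s$.
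\qed
\end{proof}

\begin{theorem}\label{ten}
Let $d\in\{5,10\}$ and $\Delta\ge d$. All but finitely many $(d,\Delta)$-graphs have a partition into two $\lceil d/2\rceil$-cohesive sets. In particular, all but finitely many $10$-regular graphs have an internal partition.
\end{theorem}

\begin{proof}
Suppose not. Here $K\le\frac32$. As $C<\frac12$ and $I\le1$, the pair $(a,1)$ is good for some $a>2$. Proposition~\ref{first} with $h=0$ gives $y(2k+1)>2$. But if $y=\frac12$ then $y(2k+1)=k+\frac12\le2$, and if $y=K-k$ then
\[
y(2k+1)\le\Big(\frac32-k\Big)(2k+1)=2-2\Big(k-\frac12\Big)^2\le2 ,
\]
a contradiction.
\qed
\end{proof}

\section{Internal Partitions of 7-Regular Graphs}

For $d=7$ we have $K=2$, and the case $h=0$ of Proposition~\ref{first} is no longer contradictory. We use a positive $h$, and apply Lemma~\ref{main} a second time, to sets that attain $\Gamma(h)$. First we need some good pairs.

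\begin{lemma}\label{good}
For $d=7$ the pair $(3.6,\,1.6)$ is good, and so is $(a,\,0.55a-0.61)$ for every $1.8\le a\le2.2$.
\end{lemma}

\begin{proof}
Here $C=\frac7{5\pi}\arcsin\frac57=0.3545\ldots<0.3547$. Differentiation gives $I'(p)=-\sqrt{2\pi}\,\tau$ and $I''=-2\pi/I\le-2\pi$, so $I(p)\le1-\pi(p-\frac12)^2$. Let $W\ge Ca$ and $p=\frac12+\varepsilon$. Then
\begin{align*}
Ca\,I(p)-p-(1-p)b&\le W-\pi W\varepsilon^2-(1-b)\varepsilon-\frac{1+b}2\\
&\le W+\frac{(1-b)^2}{4\pi W}-\frac{1+b}2 .
\end{align*}
The last expression is negative in the following three cases:
\[
\begin{array}{ccc|cc}
a&b&W&W+\frac{(1-b)^2}{4\pi W}&\frac{1+b}2\\[2pt] \hline
1.8&0.38&0.639&<0.6870&0.69\\
2.2&0.6&0.781&<0.7974&0.8\\
3.6&1.6&1.277&<1.2995&1.3
\end{array}
\]
The good pairs form a convex set, and the pairs $(a,0.55a-0.61)$ make up the segment between the first two.
\qed
\end{proof}

\begin{theorem}\label{seven}
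For every $\Delta\ge7$, all but finitely many $(7,\Delta)$-graphs have a partition into two $4$-cohesive sets. In particular, all but finitely many $7$-regular graphs have an internal partition.
\end{theorem}

\begin{proof}
Suppose not. By Proposition~\ref{first} and Lemma~\ref{good},
\begin{equation}\label{F}
3.6\le y\,(\Gamma(h)+0.6)\qquad\text{for all }h\in[0,1].
\end{equation}
Since $\Gamma(0)=1+2k\le5$, this rules out $y=\frac12$, so $y=2-k\le2$. It then gives $\Gamma(1)\ge1.2$. By continuity there is an $h\in(0,1)$ with $h\Gamma(h)=1$. Fix this $h$, and let $\gamma=\Gamma(h)=1/h$. As $(\gamma+0.6)(2.16-0.4\gamma)=3.6-0.4(\gamma-2.4)^2$, we get from \eqref{F} that
\begin{equation}\label{ylow}
2-k\ge2.16-0.4\gamma .
\end{equation}

Take sequences $T,S$ that attain $\Gamma(h)$, say with $T\subseteq A$ and $S\subseteq B$. Let $L=s=R(S)$ and $t=R(T)$, so that
\begin{equation}\label{extremal}
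t=\gamma s+o(s),\qquad c(T\cup S)=\gamma^2s+o(s).
\end{equation}
Let $\mathcal H$ be the family of admissible $H\subseteq A$ with $|R(H)-hs|\le s^{2/3}$. By \eqref{Gbound}, with the sides exchanged, $\max_{H\in\mathcal H}c(H\cup S)\le\gamma s+o(s)$. So after extending $T$ by $o(s)$ vertices, which preserves \eqref{extremal}, we may assume that $c(H\cup S)<t-\Delta$ for all $H\in\mathcal H$. Since $h<\gamma$, Lemma~\ref{components}(2) provides an $H\in\mathcal H$ with $H\subseteq T$ such that $G(T\setminus H)$ has $o(s)$ components. Thus Lemma~\ref{main} applies to $H,T,S$.

Let $x=2(t-R(H))-\partial(T)$ as in that lemma, and pass to a subsequence on which $x/s$ tends to a limit $z$. Then $\partial(T)=(2\gamma-2/\gamma-z)s+o(s)$. By \eqref{kbound} and \eqref{ylow},
\begin{equation}\label{zlow}
z\ge(2-k)\gamma-\frac2\gamma\ge2.16\gamma-0.4\gamma^2-\frac2\gamma .
\end{equation}
By \eqref{union} and \eqref{extremal},
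\begin{align*}
2e(S,A\setminus T)&=(\gamma^2-\gamma+1)s-2\partial(T)+o(s)\\
&=\Big(2z+\gamma^2-5\gamma+1+\frac4\gamma\Big)s+o(s).
\end{align*}
By Lemma~\ref{main} this is at most $bs+2(x-as)^+$. Hence every good pair $(a,b)$ satisfies
\begin{equation}\label{S}
2\min\{z,a\}-b+\gamma^2-5\gamma+1+\frac4\gamma\le0 .
\end{equation}

Let $a$ be the point of $[1.8,2.2]$ nearest to $z$, and let $b=0.55a-0.61$. We bound the left side of \eqref{S} from below, using \eqref{zlow} and the inequality $1/\gamma\ge0.8-0.16\gamma$, which is $(1-0.4\gamma)^2\ge0$.
\begin{itemize}
\item If $z\le1.8$, then $2\min\{z,a\}-b=2z-0.38$, and the left side is at least
\[
0.2\gamma^2-0.68\gamma+0.62 .
\]
\item If $1.8\le z\le2.2$, then $2\min\{z,a\}-b=1.45z+0.61$, and the left side is at least
\[
0.42\gamma^2-1.868\gamma+1.61+\frac{1.1}\gamma\ \ge\ 0.42\gamma^2-2.044\gamma+2.49 .
\]
\item If $z\ge2.2$, then $2\min\{z,a\}-b=3.8$, and the left side equals
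\[
\gamma^2-5\gamma+4.8+\frac4\gamma\ \ge\ \gamma^2-5.64\gamma+8 .
\]
\end{itemize}
The three quadratics have discriminants $-0.0336$, $-0.005264$ and $-0.1904$, so they are positive everywhere. This contradicts \eqref{S}.
\qed
\end{proof}

\begin{corollary}
For every $3\le d\le8$ and for $d=10$, only finitely many $d$-regular graphs have no internal partition.
\end{corollary}

\begin{proof}
For $d=3,4$ the only exceptions are $K_4$, $K_{3,3}$ and $K_5$~\cite{Shafique}. Theorem~\ref{ten} covers $d=10$, and its case of $(5,6)$-graphs covers $d=5,6$. Theorem~\ref{seven} with $\Delta=8$ covers $d=7,8$.
\qed
\end{proof}

\begin{remark}
Theorem~\ref{seven} needs some bound on the maximum degree. For $n\ge14$ the graph $K_{7,n-7}$ has minimum degree $7$, but each of its $4$-cohesive sets uses at least four vertices of the side of size seven, so no two of them are disjoint.
\end{remark}

\section{The General Case}

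The conjecture remains open for $d=9$ and for $d\ge11$. Lemmas~\ref{crumble}--\ref{main} hold for all these degrees, and what stops the proof is the size of the two constants $K$ and $C$. The nearest case is $d=12$. There $K=2$, as for $d=7$, but $C=0.376\ldots$ and the pairs of Lemma~\ref{good} are not all good. For $d=9$ we have $K=3$, which is outside the range of Proposition~\ref{first}.

Our routes alter the pass only in $o(n)$ vertices, and they randomize only one of its sides at a time. Lifting either restriction might reach further degrees. It would also be interesting to know the order of the largest $7$-regular and $10$-regular graphs with no internal partition. For even $d$, Ban and Linial~\cite{BL} conjecture that it is less than $2d$.

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory, N.~Linial, The Moore bound for irregular graphs, Graphs Combin. 18 (2002) 53--57.

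\bibitem{BL} A.~Ban, N.~Linial, Internal partitions of regular graphs, J. Graph Theory 83 (2016) 5--18; arXiv:1307.5246.

\bibitem{BNP} P.~B\"arnkopf, Z.~L.~Nagy, Z.~Paulovics, A note on internal partitions: the 5-regular case and beyond, Graphs Combin. 40 (2024) 36.

\bibitem{Bazgan} C.~Bazgan, Z.~Tuza, D.~Vanderpooten, Satisfactory graph partition, variants, and generalizations, European J. Oper. Res. 206 (2010) 271--280.

\bibitem{CFNS} E.~Cs\'oka, P.~T.~Fekete, Z.~L.~Nagy, L.~Szemer\'edi, Bisection width, max-cut and internal partitions of 5-regular graphs, arXiv:2509.08531 (2025).

\bibitem{CGHV} E.~Cs\'oka, B.~Gerencs\'er, V.~Harangi, B.~Vir\'ag, Invariant Gaussian processes and independent sets on regular graphs of large girth, Random Structures Algorithms 47 (2015) 284--303.

\bibitem{DeVos} M.~DeVos, Friendly partitions, Open Problem Garden (2009).

\bibitem{Diwan} A.~A.~Diwan, Decomposing graphs with girth at least five under degree constraints, J. Graph Theory 33 (2000) 237--239.

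\bibitem{Gaspers} S.~Gaspers, Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms, arXiv:2611.05146 (2026).

\bibitem{Gerber} M.~U.~Gerber, D.~Kobler, Algorithmic approach to the satisfactory graph partitioning problem, European J. Oper. Res. 125 (2000) 283--291.

\bibitem{GW} M.~X.~Goemans, D.~P.~Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, J. ACM 42 (1995) 1115--1145.

\bibitem{Kaneko} A.~Kaneko, On decomposition of triangle-free graphs under degree constraints, J. Graph Theory 27 (1998) 7--9.

\bibitem{LinZeng} S.~Lin, Q.~Zeng, Internal partitions of 5-regular and 8-regular graphs, arXiv:2610.19014 (2026).

\bibitem{Louis} N.~Linial, S.~Louis, Asymptotically almost every $2r$-regular graph has an internal partition, Graphs Combin. 36 (2020) 41--50.

\bibitem{Lyons} R.~Lyons, Factors of IID on trees, Combin. Probab. Comput. 26 (2017) 285--300.

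\bibitem{MaYang} J.~Ma, T.~Yang, Decomposing $C_4$-free graphs under degree constraints, J. Graph Theory 90 (2019) 13--23.

\bibitem{Shafique} K.~H.~Shafique, R.~D.~Dutton, On satisfactory partitioning of graphs, Congr. Numer. 154 (2002) 183--194.

\bibitem{Stiebitz} M.~Stiebitz, Decomposing graphs under degree constraints, J. Graph Theory 23 (1996) 321--324.

\end{thebibliography}

\end{document}
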